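# Gibbsian representations with hidden variables: an obstruction from ergodic theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbieri, Gómez, Marcus, Meyerovitch and Taati proved that a shift-invariant positive continuous specification need not come from a shift-invariant norm-summable interaction. We show that this failure can survive all measurable changes of coordinates and the addition of arbitrary hidden variables, even in the absence of a phase transition. In every dimension, there is a shift-invariant positive continuous specification on $\{0,1\}^{\mathbb Z^d}$ whose unique Gibbs measure is not a factor of any stationary Gibbs measure of a shift-invariant norm-summable interaction, on any spin space or any shift of finite type. We also construct a mixing Gaussian field that is disjoint from all such Gibbs measures. Both results rest on a structure theorem for norm-summable interactions: the entropy of a Gibbs measure is attained, up to a prescribed error, on a set of sites whose cardinality is bounded independently of the range of the interaction.

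**Contents.** 1. Introduction. 2. Preliminaries. 3. Entropy is attained on sets of bounded size. 4. A Gaussian field disjoint from all summable Gibbs fields. 5. Hidden variables may not help! References. A. Appendix.

## 1 Introduction

A random field on $\mathbb Z^d$ with values in a finite alphabet is *almost-Markovian* if the conditional law of each finite set of sites, given all the others, depends continuously on the conditioning. The family of these conditional laws is its *specification*. The usual source of such fields is an interaction $\Phi=(\Phi_C)$ that is *norm-summable*, meaning that $\sum_{C\ni i}\|\Phi_C\|<\infty$ at every site $i$.

Kozlov [15] and Sullivan [22] proved converses. Every positive continuous specification comes from a norm-summable interaction, and a shift-invariant one also comes from a shift-invariant interaction with a weaker summability property. Whether norm-summability and shift-invariance can be had together was a long-standing question (see [6, §2.4.9]). Barbieri, Gómez, Marcus, Meyerovitch and Taati [2] answered it in the negative.

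Their theorem concerns a fixed presentation of the field. In ergodic theory one identifies isomorphic fields, and in statistical mechanics one freely introduces auxiliary variables. A counterexample that happens to be Bernoulli, for instance, turns into a product measure after recoding. The difference between the two classes could therefore be a matter of coordinates.

To make the question precise, call a stationary field a *summable Gibbs field* if it is Gibbs for some shift-invariant norm-summable interaction. We allow arbitrary spin spaces, and also arbitrary shifts of finite type (Definition 2.1). Is every stationary field with a positive continuous specification a measurable factor of a summable Gibbs field? Is there any ergodic system that is not such a factor?

Earlier results point towards flexibility. Every ergodic measure on a full shift is an equilibrium state of some continuous function [12, 21]. Every transformation of zero entropy is a factor of a finite-valued process whose law given the past is continuous [13]. Summable interactions can produce non-periodic order at positive temperature [7], and a Markov random field can be K without being Bernoulli [11]. Our main result shows that there is nevertheless an obstruction.

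**Theorem 1.1.** *For every $d\ge1$ there is a shift-invariant positive continuous specification on $\{0,1\}^{\mathbb Z^d}$ that has exactly one Gibbs measure $\mu$, and such that $\mu$ is not a factor of any summable Gibbs field. Moreover, there is $c>0$ such that*
$$\mathbb P\big(z_0\ne g(x)\big)\ge c$$
*for every summable Gibbs field $x$, every joining of $x$ with a field $z$ of law $\mu$, and every measurable function $g$.*

Thus $\mu$ cannot even be approximated by such factors in Ornstein's $\bar d$-metric. A unique Gibbs measure has trivial tail, so for $d=1$ we obtain a K-automorphism of finite entropy that is not a factor of any summable Gibbs field.

In zero entropy the obstruction takes a stronger form.

**Theorem 1.2.** *For every $d\geq1$ there is a non-constant mixing stationary Gaussian field on $\mathbb Z^d$, of zero entropy, that is disjoint from every summable Gibbs field.*

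This field describes a kind of long-range order with which no summable Gibbs field can be correlated, at any positive temperature. The theorem may be compared with the recently announced zero-entropy system that has no smooth positive-volume model [17]. We do not use that work.

Both theorems follow from a property of norm-summable interactions, which we state here for full shifts. The general version is Theorem 3.1.

**Theorem 1.3.** *There is a function $b:\mathbb N\to\mathbb N$ with the following property. Let $|\Sigma|\le N$, and let $x$ be a stationary Gibbs field on $\Sigma^{\mathbb Z^d}$ for a shift-invariant interaction with $\sum_{C\ni0}\|\Phi_C\|\le N$. Then some non-empty set $A$ of at most $b(N)$ sites satisfies*
$$\frac{H(x_A)}{|A|}\le h(x)+\frac1N .$$

Nothing is assumed about the range, the rate of decay or the number of phases. The shape of $A$ has to depend on the field, because dilating an interaction does not change its norm. Our function $b$ grows extremely fast, and we do not attempt to optimize it.

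Several ingredients have precedents. The proof of Theorem 1.3 combines a pigeonhole argument of the kind used in strong regularity lemmas [1], Maurey's sampling method [18], and the random subset argument of Katz and Trevisan [14]. Producing interactions from the Bishop–Phelps theorem is Israel's idea [12]. Excluding symmetry breaking by a transformation of bounded energy is classical [4], [9, Chapter 9]. Hierarchical words that remain far apart in edit distance go back to Feldman [8] and Rothstein [19], and the notion of self-matching is taken from [10]. As in [2], the counterexample is built from random words.

Section 2 fixes notation and states three elementary lemmas, which are proved in the appendix. Section 3 proves Theorem 1.3. Sections 4 and 5 prove Theorems 1.2 and 1.1, and neither depends on the other.

## 2 Preliminaries

### 2.1 Stationary fields

The shift is $(\sigma^ix)_j=x_{i+j}$. We write $x_A$ for the restriction of $x$ to $A$, and $u\vee x_{A^c}$ for the configuration equal to $u$ on $A$ and to $x$ elsewhere. The letter $\Lambda$ denotes a cube, and limits in $\Lambda$ are taken as its side tends to infinity. For $F\ni0$ put
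$$\operatorname{int}_FA=\{a\in A:a+F\subseteq A\}.$$

A *joining* of stationary fields is a jointly stationary realization of them. Two fields are *disjoint* if they are independent in every joining. A *factor* of $x$ is a field with the law of $(g(\sigma^ix))_i$ for some measurable $g$. We write $H$, $I$ and $h$ for entropy, mutual information and entropy per site. Logarithms are natural.

### 2.2 Interactions and specifications

Let $(\Sigma,\lambda)$ be a standard probability space. An *interaction* is a family of bounded measurable functions $\Phi_C(x)$ depending only on $x_C$, indexed by the non-empty finite sets $C\subset\mathbb Z^d$. It is *shift-invariant* if $\Phi_{i+C}=\Phi_C\circ\sigma^i$. We then put
$$\|\Phi\|_{\mathsf{NS}}=\sum_{C\ni0}\|\Phi_C\|,$$
where $\|\cdot\|$ is the supremum norm.

**Definition 2.1 (Summable Gibbs field).** Let $\Omega$ be one of the following:

- the full space $\Sigma^{\mathbb Z^d}$ with arbitrary $(\Sigma,\lambda)$, in which case we set $F_0=\{0\}$;
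- a shift of finite type, defined by forbidden patterns of a shape $F_0$, with $\Sigma$ finite and $\lambda$ uniform.

A stationary field $x$ with values in $\Omega$ is a *summable Gibbs field* if there is a shift-invariant $\Phi$ with $\|\Phi\|_{\mathsf{NS}}<\infty$ such that, for every finite $V$, the law of $x_V$ given $x_{V^c}$ has $\lambda^V$-density proportional to
$$u\mapsto \mathbf 1_\Omega(u\vee x_{V^c})\exp\Big(-\sum_{C\cap V\ne\emptyset}\Phi_C(u\vee x_{V^c})\Big).$$

Our continuous specifications will arise as follows. For a continuous function $\phi$ on $\{0,1\}^{\mathbb Z^d}$, let $\operatorname{Var}_i\phi$ be the largest change in $\phi$ caused by changing site $i$. If $\sum_i\operatorname{Var}_i\phi<\infty$, then
$$\psi_\phi(x,y)=\sum_i\big[\phi(\sigma^iy)-\phi(\sigma^ix)\big]$$
converges uniformly over the pairs that agree outside a given finite set. The kernels $K^\phi_V(x,[u])\propto\exp\psi_\phi(x,u\vee x_{V^c})$ therefore form a shift-invariant positive continuous specification $K^\phi$; see [2, §2.2].

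### 2.3 Relative entropy

For a random pattern $y_A\in\Sigma^A$, let $D(y_A)$ be the relative entropy of its law with respect to $\lambda^A$. For finite $\Sigma$ and uniform $\lambda$, this is $|A|\log|\Sigma|-H(y_A)$. Let
$$D(y_A\mid\xi)=D(y_A)+I(y_A;\xi)$$
be the expected relative entropy of the conditional law given $\xi$.

For disjoint $A$ and $B$, the chain rule reads $D(y_{A\cup B})=D(y_B)+D(y_A\mid y_B)$. Expanding in a fixed order of the sites gives Shearer's inequality: if each site belongs to at most $m$ of the sets $A_t\subseteq V$, then
$$\sum_tD(y_{A_t}\mid\xi)\le m\,D(y_V\mid\xi).\tag{2.1}$$

For a summable Gibbs field, $\bar D(x)=\lim D(x_\Lambda)/|\Lambda|$ exists by superadditivity. It is at most $2\|\Phi\|_{\mathsf{NS}}$ in the first case of Definition 2.1, and at most $\log|\Sigma|$ in the second.

**Lemma 2.2 (Information bound).** *Let a summable Gibbs field $x$ be joined with a finite-valued field $Z$. For all finite $A$ and $B$,*
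$$D(x_A)+I(x_A;Z_B)\le|A|\big(\bar D(x)+h(Z)\big).$$
*In particular, $D(x_A)\le|A|\bar D(x)$.*

**Lemma 2.3 (Local minimality of the free energy).** *Let $x$ be a summable Gibbs field, let $F\supseteq F_0-F_0$ be finite, and put $H_\Lambda=\sum_{C\subseteq\Lambda}\Phi_C$. If $x'$ is a random element of $\Omega$ that agrees with $x$ outside $\operatorname{int}_F\Lambda$, then, uniformly in $x'$,*
$$D(x'_\Lambda)+\mathbb EH_\Lambda(x')\ge D(x_\Lambda)+\mathbb EH_\Lambda(x)-o(|\Lambda|).$$

### 2.4 Almost invariant sets

The next bound depends on the cardinality of $S$ but not on its diameter.

**Lemma 2.4 (Small almost invariant sets).** *For $r\in\mathbb N$ and $\theta\in(0,1)$ there is $b_0(r,\theta)$ with the following property. If $0\in S\subset\mathbb Z^d$, $|S|\le r$, and $E$ is finite and non-empty, then some non-empty union $B$ of at most $b_0(r,\theta)$ translates of $E$ satisfies $|\operatorname{int}_SB|\ge(1-\theta)|B|$.*

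## 3 Entropy is attained on sets of bounded size

**Theorem 3.1 (Uniform entropy approximation).** *There is a function $b:\mathbb N\to\mathbb N$ with the following property. Let $x$ be a summable Gibbs field, let $F\supseteq F_0-F_0$, and suppose that $\|\Phi\|_{\mathsf{NS}}$, $\bar D(x)$ and $|F|$ are at most $N$. Then there is a non-empty set $A$ with*
$$|A|\le b(N),\qquad|\operatorname{int}_FA|\ge\tfrac12|A|,\qquad D(x_A)\ge\Big(\bar D(x)-\frac1N\Big)|A|.$$
*Consequently, for every finite-valued field $Z$ joined with $x$ and every finite $B$,*
$$I(x_A;Z_B)\le\Big(\frac1N+h(Z)\Big)|A|.\tag{3.1}$$

The last assertion follows from the others by Lemma 2.2. Theorem 1.3 is a special case.

### 3.1 Proof strategy

We scatter translates of $A$ sparsely over the lattice and resample the field on each of them. This lowers the relative entropy by about $\bar D(x)-D(x_A)/|A|$ per resampled site. By Lemma 2.3, it is enough to choose $A$ so that the energy hardly changes.

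Terms $\Phi_C$ with very large $|C|$ carry little energy per site. Among the remaining terms, only boundedly many displacements carry appreciable weight, and we make $A$ almost invariant under them. The other displacements act through averages of many weak terms. These averages can be estimated from a sparse random subset of $A$, which we leave untouched when resampling.

Throughout this section, $\varepsilon\in(0,1/4)$ is a small number depending only on $N$, and the constants in $O(\cdot)$ depend only on $N$.

### 3.2 Choice of the set $A$

For every $s\ge1$ we have $\sum_{l\ge0}\min(s/2^l,2^l/s)\le4$. Hence, among the first $\lceil4N/\varepsilon\rceil$ powers of two exceeding $1/\varepsilon$, there is a $k$ with
$$\sum_{C\ni0}\|\Phi_C\|\min\Big(\frac{|C|}k,\frac k{|C|}\Big)\le\varepsilon.\tag{3.2}$$
Call $C$ *small* if $|C|\le k$.

For each $M\in\mathbb N$, choose the following quantities in turn, as functions of $M,N,\varepsilon,k$ alone:

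- $\beta=e^{(M+1)/\varepsilon}$;
- an integer $m$ with $2^{M+1}N\varepsilon^{-k}\sqrt{2/m}\le\varepsilon/\beta$;
- $a(M)=b_0(N+M+1+mk,\varepsilon)$;
- an integer $\Theta(M)>M$ such that $\zeta=kN/\Theta(M)$ satisfies $k\zeta\le1/m$ and $\zeta a(M)\le\varepsilon$.

For $s\ne0$, let $\pi(s)$ be the sum of $\|\Phi_C\|$ over the small sets containing $0$ and $s$. Then $\sum_s\pi(s)\le kN$. List the sites with $\pi(s)>0$ as $s_1,s_2,\dots$ in non-increasing order of $\pi$. If the list is finite, continue it with other non-zero sites. Iterating $\Theta$ from $1$ at most $kN/\varepsilon$ times, we reach an $M$ with
$$\sum_{M<l\le\Theta(M)}\pi(s_l)\le\varepsilon .$$
Fix this $M$, together with the corresponding $\beta,m,\zeta$. Both $k$ and $M$ are bounded in terms of $N$.

Put $S=\{0,s_1,\dots,s_M\}$. Let $\mathcal C$ be the family of small sets $C\ni0$ that contain no $s_l$ with $M<l\le\Theta(M)$. Then
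$$\sum_{\substack{C\ni0\text{ small}\\C\notin\mathcal C}}\|\Phi_C\|\le\varepsilon,\qquad\qquad\sum_{\substack{C\in\mathcal C\\C\ni s}}\|\Phi_C\|\le\zeta\quad\text{for all }s\notin S.\tag{3.3}$$
Define
$$g(y)=\sum_{C\in\mathcal C}\frac{\Phi_C(y)}{|C\cap S|},$$
so that $|g|\le N$. Let $W\subseteq\mathbb Z^d$ be independent of $x$ and contain each site independently with probability $\varepsilon$.

**Lemma 3.2 (Estimation from a sparse sample).** *There are a set $S'\supseteq S\cup F$ of at most $N+M+1+mk$ sites and a function $\hat g(y,W)\in[-N,N]$, depending only on $W\cap S'$ and on the restriction of $y$ to $S\cup(W\cap S')$, such that*
$$\sum_{T\subseteq S}\mathbb E\int\big|g(v\vee x_{T^c})-\hat g(v\vee x_{T^c},W)\big|\,\lambda^T(dv)\le\frac\varepsilon\beta .\tag{3.4}$$

*Proof.* Let $w=\sum_{C\in\mathcal C}\|\Phi_C\|\le N$. If $w=0$, take $\hat g=0$. Otherwise draw $C_1,\dots,C_m\in\mathcal C$ independently, with probabilities $\|\Phi_C\|/w$. For a fixed configuration $y$, put
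$$X_l=\frac w{\|\Phi_{C_l}\|}\cdot\frac{\Phi_{C_l}(y)}{|C_l\cap S|}\cdot\frac{\mathbf 1\{C_l\setminus S\subseteq W\}}{\varepsilon^{|C_l\setminus S|}} .$$
Then $\mathbb EX_l=g(y)$ and $|X_l|\le w\varepsilon^{-k}$.

Given $C_1$ and $C_2$, the variables $X_1$ and $X_2$ are independent unless $C_1\setminus S$ meets $C_2\setminus S$. By (3.3), that has probability at most $k\zeta/w$. Hence $|\operatorname{Cov}(X_1,X_2)|\le w\varepsilon^{-2k}k\zeta$, and
$$\mathbb E\Big|\frac1m\sum_lX_l-g(y)\Big|^2\le N^2\varepsilon^{-2k}\Big(\frac1m+k\zeta\Big)\le\frac{2N^2\varepsilon^{-2k}}m .$$
Let $\hat g$ be $\frac1m\sum_lX_l$ truncated to $[-N,N]$; truncation can only reduce the error. By the choice of $m$, (3.4) holds on average over $C_1,\dots,C_m$. Fix sets for which it holds, and put $S'=S\cup F\cup\bigcup_lC_l$. ∎

Apply Lemma 2.4 to $S'$, with $E=\{0\}$. We obtain a set $A$ which, with $A^\circ=\operatorname{int}_{S'}A$, satisfies
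$$|A|\le a(M),\qquad|A^\circ|\ge(1-\varepsilon)|A|,\qquad\zeta|A|\le\varepsilon.\tag{3.5}$$
This gives the first two assertions of Theorem 3.1.

### 3.3 Resampling one tile

**Lemma 3.3 (Resampling almost preserves the energy).** *Let $V\subseteq A^\circ$ be deterministic and put $U=V\setminus W$. Given $(x,W)$, obtain $y$ from $x$ by replacing $x_U$ with a fresh sample from the conditional law of $x_U$ given $x_{A\setminus U}$. Then*
$$\Big|\sum_{C\text{ small}}\mathbb E\big[\Phi_C(y)-\Phi_C(x)\big]\Big|=O(\varepsilon)|A| .$$

*Proof.* For $a\in A^\circ$, let $y^a$ equal $y$ on $a+S$ and $x$ elsewhere. Write
$$\sum_{\substack{C\text{ small}\\C\cap A\ne\emptyset}}\Phi_C(y)=\sum_{a\in A}\ \sum_{C\ni0\text{ small}}\frac{\Phi_C(\sigma^ay)}{|(a+C)\cap A|}.$$
If $a\in A^\circ$, $C\in\mathcal C$ and $C\cap(A-a)\subseteq S$, then the term indexed by $(a,C)$ is exactly the term indexed by $C$ in $g(\sigma^ay^a)$. For each $a$, the sets $C\in\mathcal C$ violating the last condition have total weight at most $\zeta|A|$. By (3.3) and (3.5), the displayed sum is therefore
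$$\sum_{a\in A^\circ}g(\sigma^ay^a)+O(\varepsilon)|A|.$$
The same holds with $x$ in place of both $y$ and $y^a$. It remains to compare the expectations of $g(\sigma^ay^a)$ and $g(\sigma^ax)$.

Since $y=x$ on $W$, we have $\hat g(\sigma^ay^a,W-a)=\hat g(\sigma^ay,W-a)$. For $a\in A^\circ$ this is a function of $(y_A,W)$, which has the same law as $(x_A,W)$. Hence
$$\mathbb E\,\hat g(\sigma^ay^a,W-a)=\mathbb E\,\hat g(\sigma^ax,W-a).\tag{3.6}$$
Replacing $\hat g$ by $g$ on the right costs at most $\varepsilon$, by the term $T=\emptyset$ of (3.4).

For the left side, let $p_a$ be the density of the restriction of $y$ to $U\cap(a+S)$, given $(x,W)$, with respect to the product measure. Put $J_a=\mathbb E\int p_a\log p_a$. By (2.1), the chain rule and Lemma 2.2,
$$\sum_{a\in A^\circ}J_a\le|S|\,D(x_A)\le(M+1)N|A|.$$
On the event $\{p_a(y)\le\beta\}$, the expected error in replacing $\hat g$ by $g$ is at most $\beta\cdot\varepsilon/\beta$, by (3.4) and stationarity. The complementary event has probability at most $(J_a+1)/\log\beta$, because $\int p\log^+p\le\int p\log p+1$. On that event the error is at most $2N$.

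Since $\log\beta=(M+1)/\varepsilon$, these errors add up to $O(\varepsilon)|A|$. The lemma now follows from (3.6). ∎

### 3.4 Proof of Theorem 3.1

Let $\Lambda$ be a large cube. Independently of $(x,W)$, form a random set $\Pi$ by including each $t$ with $t+A\subseteq\Lambda$ independently with probability $1/(k|A|)$. The sets $t+A$, $t\in\Pi$, are the *tiles*. Let $U_t$ consist of the sites of $t+A^\circ$ that lie neither in $W$ nor in another tile, and put $U=\bigcup_{t\in\Pi}U_t$.

Given $(x,W,\Pi)$, resample each $x_{U_t}$ independently from its conditional law given $x_{(t+A)\setminus U_t}$. Call the result $x'$. Let $x^t$ be the configuration in which only the change on $U_t$ is made.

Given $(W,\Pi)$, the pattern $x'_{t+A}$ has the same law as $x_{t+A}$. Every translate of $F_0$ that meets $U_t$ lies inside $t+A$. Thus $x'\in\Omega$ almost surely, and Lemma 2.3 applies.

*Entropy.* A given site of a tile lies in another tile with probability at most $1/k\le\varepsilon$. Hence
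$$\mathbb E|U|\ge(1-3\varepsilon)|\Lambda|/k-o(|\Lambda|).$$
Each conditioning set $(t+A)\setminus U_t$ is disjoint from $U$. For fixed $(W,\Pi)$, the chain rule and Lemma 2.2 therefore show that the relative entropy of $x'_\Lambda$ is
$$D(x_{\Lambda\setminus U})+\sum_{t\in\Pi}D\big(x_{U_t}\mid x_{(t+A)\setminus U_t}\big)\le\bar D(x)\,|\Lambda\setminus U|+|\Pi|\,D(x_A).$$
By convexity,
$$D(x'_\Lambda)-D(x_\Lambda)\le\frac{|\Lambda|}k\Big(\frac{D(x_A)}{|A|}-(1-3\varepsilon)\bar D(x)\Big)+o(|\Lambda|).\tag{3.7}$$

*Energy.* By (3.2), the sets $C\subseteq\Lambda$ that are not small change $H_\Lambda$ by at most
$$2|\Lambda|\sum_{C\ni0,\ |C|>k}\frac{\|\Phi_C\|}{|C|}\le\frac{2\varepsilon|\Lambda|}k .$$
For small $C$, let $n_C$ be the number of tiles that meet $C$. Then $\mathbb En_C\le|C|/k\le1$ and $\mathbb E[n_C(n_C-1)]\le(|C|/k)^2$. Moreover,
$$\Big|\Phi_C(x')-\Phi_C(x)-\sum_{t\in\Pi}\big[\Phi_C(x^t)-\Phi_C(x)\big]\Big|\le3\|\Phi_C\|\,n_C(n_C-1).$$
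Indeed, the left side vanishes if $n_C\le1$, and is always at most $2\|\Phi_C\|(n_C+1)$. By (3.2), the expectations of these errors, summed over the small $C\subseteq\Lambda$, total at most $3\varepsilon|\Lambda|/k$.

It remains to sum the single-tile changes. Including the small sets not contained in $\Lambda$ costs $o(|\Lambda|)$, by norm-summability and the bound $\mathbb En_C\le1$. Given $\Pi$, Lemma 3.3 bounds the contribution of each tile by $O(\varepsilon)|A|$. As $\mathbb E|\Pi|\le|\Lambda|/(k|A|)$, we obtain
$$\mathbb EH_\Lambda(x')-\mathbb EH_\Lambda(x)\le O(\varepsilon)\frac{|\Lambda|}k+o(|\Lambda|).\tag{3.8}$$

Insert (3.7) and (3.8) in Lemma 2.3, divide by $|\Lambda|/k$, and let $\Lambda$ grow. This gives $D(x_A)/|A|\ge\bar D(x)-O(\varepsilon)$. Choosing $\varepsilon$ small enough in terms of $N$ completes the proof. ∎

## 4 A Gaussian field disjoint from all summable Gibbs fields

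We use a spectral measure that is singular, but whose Fourier coefficients only barely fail to be square-summable.

Put $n_0=0$ and choose integers $n_l\ge\max(b(3^l),2n_{l-1})$. Let $a_j=n_l^{-1/2}$ for $n_{l-1}<j\le n_l$. Each such range of indices contributes between $1/2$ and $1$ to $\sum_ja_j^2$. Consider the Riesz product
$$\varrho=\prod_{j\ge1}\big(1+a_j\cos(4^jt)\big)\,\frac{dt}{2\pi}.$$
Its Fourier coefficient at $\sum_je_j4^j$, where $e_j\in\{0,\pm1\}$, is $\prod_j(a_j/2)^{|e_j|}$. All its other coefficients vanish. Since $\sum a_j^2=\infty$, the measure is singular [23, Chapter V, §7].

Let $G$ be the field whose *rows*, the lines parallel to the first coordinate axis, are independent centred stationary Gaussian processes with spectral measure $\varrho$. It is mixing because $\hat\varrho(s)\to0$. It has zero entropy because its spectral measure is singular [20].

If $B$ is a set of at most $n_l$ integers, then separating the frequencies that involve only indices $j\le n_l$ gives
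$$\sum_{s\in B}\hat\varrho(s)^2\le\prod_{j\le n_l}\Big(1+\frac{a_j^2}2\Big)+\frac{n_l}{4n_{l+1}}\le2e^{l/2}.$$
Hence, whenever $|A|\le n_l$, the covariance matrix $\Gamma_A$ of $G_A$ satisfies
$$\operatorname{tr}\Gamma_A^2\le2e^{l/2}|A|.\tag{4.1}$$

*Proof of Theorem 1.2.* Let a summable Gibbs field $x$ be joined with $G$, and let $F\supseteq F_0-F_0$ be finite. Let $g$ be measurable on $\Sigma^F$ with $|g|\le1$. Let $f$ be bounded and $1$-Lipschitz for the $\ell^1$ norm on $\mathbb R^F$, with $\mathbb Ef(G_F)=0$. It suffices to prove that $c=\mathbb E[g(x_F)f(G_F)]$ vanishes.

For large $l$, take $A$ from Theorem 3.1 with $N=3^l$, and put $n=|A|\le n_l$. Applying (3.1) to finer and finer finite quantizations of $G$ gives
$$I(x_A;G_A)\le3^{-l}n.\tag{4.2}$$
Define
$$\Psi(u,v)=\sum_{a\in\operatorname{int}_FA}g(u_{a+F})f(v_{a+F}),\qquad u\in\Sigma^A,\ v\in\mathbb R^A .$$
This function is $|F|\sqrt n$-Lipschitz in $v$ for the Euclidean norm. If $\tilde G$ is a copy of $G$ independent of $x$, then
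$$|\mathbb E\Psi(x_A,G_A)|\ge|c|n/2,\qquad\mathbb E\Psi(x_A,\tilde G_A)=0 .$$

Let $P$ be the orthogonal projection onto the eigenspaces of $\Gamma_A$ with eigenvalue at most $2^l$. By (4.1),
$$\mathbb E\|G_A-PG_A\|_2^2\le2^{-l}\operatorname{tr}\Gamma_A^2\le2n(\sqrt e/2)^l.$$
Inserting $P$ in the second argument therefore changes each of the two expectations by at most $|F|n\sqrt{2(\sqrt e/2)^l}$.

For fixed $u$, Gaussian concentration [3, Theorem 5.5] shows that $\Psi(u,P\tilde G_A)$ is sub-Gaussian with variance proxy $s^2=|F|^2n2^l$. By the transportation lemma [3, Lemma 4.18], a change of measure of relative entropy $J$ moves its mean by at most $\sqrt{2s^2J}$. Apply this to the law of $G_A$ given $x_A=u$, average over $u$, and use (4.2):
$$\big|\mathbb E\Psi(x_A,PG_A)-\mathbb E\Psi(x_A,P\tilde G_A)\big|\le|F|n\sqrt{2(2/3)^l}.$$
Altogether,
$$\frac{|c|}2\le2|F|\sqrt{2(\sqrt e/2)^l}+|F|\sqrt{2(2/3)^l}.$$
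Letting $l\to\infty$ gives $c=0$. ∎

## 5 Hidden variables may not help!

### 5.1 Proof strategy

A field with trivial tail has no non-trivial factor of zero entropy, so Theorem 1.1 needs an obstruction that survives random displacements of the pattern.

The *edit distance* between two words is the least number of insertions, deletions and substitutions that turn one into the other. For a non-empty subshift $Y\subseteq\{0,1\}^{\mathbb Z}$, let $e_n(z)\in[0,n]$ be the edit distance from $z_{[0,n)}$ to the set of words of $Y$. These functions are superadditive along orbits. For a shift-invariant measure $\nu$ we may therefore define
$$\delta_Y(\nu)=\sup_n\frac{\nu(e_n)}n=\lim_n\frac{\nu(e_n)}n .$$

We first show that, for every $Y$, a continuous specification can have a unique Gibbs measure with $\delta_Y$ small. We then build $Y$ from random substitutions. Near $Y$, the letters at each level of the hierarchy form a field of very small entropy, which nevertheless cannot be predicted from boundedly many sites. This will contradict (3.1).

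### 5.2 Specifications that tolerate insertions and deletions

**Proposition 5.1 (Unique Gibbs measures near a subshift).** *For every non-empty subshift $Y\subseteq\{0,1\}^{\mathbb Z}$ and every $\eta>0$, there is a continuous $\phi$ with $\sum_i\operatorname{Var}_i\phi<\infty$ such that $K^\phi$ has exactly one Gibbs measure $\nu$, and $\delta_Y(\nu)\le\eta$.*

Let $\mathcal D$ be the set of functions $z\mapsto f(z_J)/n$, where $J$ is an interval of some length $n$ and $f:\{0,1\}^n\to[0,n]$ is $1$-Lipschitz for the edit distance. Let $\mathcal E$ be the space of sums $\phi=\sum_lc_l\phi_l$ with $\phi_l\in\mathcal D$ and $\sum|c_l|<\infty$. Define $\|\phi\|_{\mathcal E}$ as the infimum of $\sum|c_l|$ over such representations.

As a quotient of $\ell^1(\mathcal D)$, this is a Banach space. It contains the local functions, and both $\|\phi\|$ and $\sum_i\operatorname{Var}_i\phi$ are at most $\|\phi\|_{\mathcal E}$. An *equilibrium state* of $\phi$ is an invariant measure that maximizes $h(\nu)+\nu(\phi)$. The maximum is denoted by $P(\phi)$.

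**Lemma 5.2 (No breaking of translation symmetry).** *If $\phi\in\mathcal E$, then every Gibbs measure of $K^\phi$ is shift-invariant and is an equilibrium state of $\phi$.*

*Proof.* Take $f$ as in the definition of $\mathcal D$, and consider the sum of $f/n$ over all subwords of length $n$ of a long word. Deleting a letter far from the ends removes $n$ subwords and creates $n-1$. Each new subword is within edit distance $2$ of the old subword with the same starting point. The sum therefore changes by at most $3$.

Let $R$ rotate the symbols in an interval $[a,b]$, so that $(Rz)_i=z_{i+1}$ for $a\le i<b$ and $(Rz)_b=z_a$. The sequences $z$ and $Rz$ become equal after one letter is deleted from each. Hence
$$|\psi_\phi(z,Rz)|\le C:=6\|\phi\|_{\mathcal E}.$$
If $\nu$ is Gibbs and the event $E$ depends only on the sites of $[a,b)$, it follows that
$$\nu(\sigma^{-1}E)=\nu(R^{-1}E)\le e^C\nu(E).$$
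The interval is arbitrary, so $\nu\circ\sigma^{-1}\le e^C\nu$. Distinct extremal Gibbs measures are mutually singular, and every Gibbs measure is a mixture of extremal ones [9, Chapter 7]. Thus all Gibbs measures are invariant.

The second assertion is known (compare [16]), and the proof is short. For $u\in\{0,1\}^n$, put $S_n(u)=\sum_{0\le i<n}\phi(\sigma^i\bar u)$, where $\bar u$ extends $u$ by zeros, and let $Z_n=\sum_ue^{S_n(u)}$. Summability of the variations gives, uniformly in $z$ and $u$,
$$K^\phi_{[0,n)}(z,[u])=e^{S_n(u)+o(n)}/Z_n,\qquad \sum_{0\le i<n}\phi(\sigma^iz)=S_n(z_{[0,n)})+o(n).$$
An invariant Gibbs measure therefore satisfies $h(\nu)+\nu(\phi)=\lim n^{-1}\log Z_n$. By Jensen's inequality, no invariant measure exceeds this value. ∎

**Lemma 5.3 (Perturbation to equilibrium).** *Suppose that $\phi\in\mathcal E$, $r>0$ and $h(\nu)+\nu(\phi)\ge P(\phi)-\kappa$. Then some $\phi'\in\mathcal E$ with $\|\phi'-\phi\|_{\mathcal E}\le r$ has an ergodic equilibrium state $\nu'$ with $\delta_Y(\nu')\le\delta_Y(\nu)+\kappa/r$.*

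*Proof.* The measure $\nu$ is a $\kappa$-subgradient at $\phi$ of the continuous convex function $P$ on $\mathcal E$. The Brøndsted–Rockafellar theorem [5] provides $\phi'$ within distance $r$ of $\phi$, and a subgradient $\ell$ at $\phi'$ with $\|\ell-\nu\|_{\mathcal E^*}\le\kappa/r$.

Since $P$ is $1$-Lipschitz in the supremum norm, $\ell$ extends to a tangent functional to $P$ on all continuous functions. It is therefore an equilibrium state [21, Chapter 3]. As $e_n/n\in\mathcal D$, we have $\delta_Y(\ell)\le\delta_Y(\nu)+\kappa/r$.

Almost every ergodic component of $\ell$ is an equilibrium state. By bounded convergence, $\delta_Y(\ell)$ is the average of $\delta_Y$ over these components. One of them is as required. ∎

*Proof of Proposition 5.1.* Gibbs measures exist by continuity. By Lemma 5.2, it thus suffices to find $\phi\in\mathcal E$ with a unique equilibrium state $\nu$, satisfying $\delta_Y(\nu)\le\eta$.

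Apply Lemma 5.3 to the zero function and an invariant measure on $Y$, with $\kappa=\log2$ and $r$ large. This gives $\phi_1$ with an ergodic equilibrium state $\nu_1$ such that $\delta_Y(\nu_1)<\eta$. Put $r_1=1$, and let $w_1,w_2,\dots$ list each non-empty binary word infinitely often.

Given $\phi_k$, $\nu_k$ and $r_k$, write $w=w_k$ and set
$$c=\frac{r_k}{8|w|},\qquad r_{k+1}=\frac ck,\qquad g=\Big|\frac1n\sum_{0\le i<n}\mathbf 1_{[w]}\circ\sigma^i-\nu_k[w]\Big| .$$
One edit changes the number of occurrences of $w$ by at most $|w|$. Hence $\|g\|_{\mathcal E}\le2|w|$ for $n\ge|w|$. Every invariant measure $\nu$ satisfies
$$h(\nu)+\nu(\phi_k-cg)\le P(\phi_k)-c\,\big|\nu[w]-\nu_k[w]\big|.\tag{5.1}$$
For $\nu=\nu_k$ the left side equals $P(\phi_k)-\kappa$, where $\kappa=c\,\nu_k(g)$. By ergodicity, we can choose $n$ so large that
$$\kappa/r_{k+1}<\min\big(1,\eta-\delta_Y(\nu_k)\big).$$
Lemma 5.3 now gives $\phi_{k+1}$ within distance $r_{k+1}$ of $\phi_k-cg$, with an ergodic equilibrium state $\nu_{k+1}$ such that $\delta_Y(\nu_{k+1})<\eta$.

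The closed balls of radius $r_k$ about $\phi_k$ are nested, and they shrink to a point $\phi$. Since $\|\phi-(\phi_k-cg)\|\le2r_{k+1}$, inequality (5.1) shows that every equilibrium state $\nu$ of $\phi$ satisfies
$$\big|\nu[w_k]-\nu_k[w_k]\big|\le\frac{\kappa+4r_{k+1}}c\le\frac5k .$$
So the equilibrium state $\nu$ is unique. By upper semicontinuity of entropy, every weak limit point of $(\nu_k)$ is an equilibrium state of $\phi$. Hence $\nu_k\to\nu$, and $\delta_Y(\nu)\le\eta$. ∎

### 5.3 The probabilistic construction

We define alphabets $\Sigma_j$ of size $q_j$ and substitutions $\tau_j:\Sigma_{j+1}\to\Sigma_j^{n_j}$. Let $\Sigma_0=\{0,1\}$, $q_1=2^{16}$ and
$$\tau_0(s)=110\,(10)^s\,0^{2(q_1-s)},\qquad1\le s\le q_1 .$$
These words have length $n_0=2q_1+3$. In any concatenation of them, $11$ occurs only where a word begins.

A letter of $\Sigma_j$ expands into a binary word of length $L_j=n_0\cdots n_{j-1}$, which we call a *$j$-block*. Set
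$$q_j=L_j^{\,j}\quad(j\ge2),\qquad\varepsilon_j=q_j^{-1/4},\qquad\gamma=\frac1{20n_0}.$$
Order $\mathbb Z^d$ lexicographically, with the first coordinate least significant. From now on an *interval* is a set of consecutive sites in one row.

Suppose that $j\ge1$ and that $L=L_j$ and $q=q_j$ are known. We describe how to choose $n_j$ and $\tau_j$. Write $T=n_jL=L_{j+1}$.

*Addresses.* An *address* is a pair $(s,p)\in\Sigma_{j+1}\times\{1,\dots,n_j\}$, and $f(s,p)$ denotes the $p$-th letter of $\tau_j(s)$. We add a blank symbol $*$, with $f(*)=*$. Identify the addresses with $\mathbb Z/m\mathbb Z$, where $m=q_{j+1}n_j$, in such a way that $(s,p+1)=(s,p)+1$. For a word $\alpha$ of addresses and blanks, $\#\alpha$ is the number of distinct addresses in it.

Let $\mathsf R(\alpha)$ be the probability that the following random sequence begins with $\alpha$. Each term is blank with probability $1-1/L$. A term that is not blank is a uniformly random address with probability $1/2$. With probability $2^{-g-1}$, for $g\ge1$, it is the previous address plus $g$, where the previous address is initially $0$.

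*Predictors.* Put $\Gamma=\Sigma_j\cup\{*\}$ and
$$p_j=b(L^2)^2,\qquad r_j=b_0\Big(p_j+1,\ \frac1{L\log|\Gamma|}\Big).$$
By compactness, there is a finite set $\mathcal V$ of positive probability vectors on $\Gamma$ such that every probability vector $v$ satisfies $v\le e^{1/L}v'$ for some $v'\in\mathcal V$.

Let $P$ be a set of at most $p_j$ sites preceding $0$, let $\rho:\Gamma^P\to\mathcal V$, and let $B$ be a union of at most $r_j$ intervals of length $T$. These data define a probability measure on $\Gamma^B$ by
$$Q(w)=\prod_{i\in B}\begin{cases}\rho(w_{i+P})(w_i)&\text{if }i+P\subseteq B,\\1/|\Gamma|&\text{otherwise.}\end{cases}$$
Listing $B$ in increasing order, we regard $Q$ as a measure on words of length $|B|$. Let $\mathcal Q_j$ be the set of all measures obtained in this way.

Such a measure is determined by $|B|\le r_jT$, by the table of $\rho$, and by the partial maps of $\{1,\dots,|B|\}$ induced by $i\mapsto i+s$ for $s\in P$. Each of these maps is a translation on each of at most $r_j^2$ intervals, and is undefined elsewhere. Hence $|\mathcal Q_j|$ grows at most polynomially in $n_j$.

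We may therefore choose $n_j$ so large that
$$\log m\le n_j,\quad\ \log(2|\mathcal Q_j|)\le n_j,\quad\ q_{j+1}^2\,2^{-\varepsilon_jn_j}<\frac12,\quad\ \varepsilon_{j+1}\le\min\Big(\frac{\varepsilon_j}2,\frac1{jr_j^2}\Big).\tag{5.2}$$

**Lemma 5.4 (Existence of substitutions).** *There is a choice of $\tau_j$ with the following properties.*

*(a) Let $s,s'\in\Sigma_{j+1}$, $u_1<\dots<u_r$ and $v_1<\dots<v_r$. If $(s,u_t)\ne(s',v_t)$ and $f(s,u_t)=f(s',v_t)$ for all $t$, then $r\le\varepsilon_jn_j$.*

*(b) For every $Q\in\mathcal Q_j$ and every word $\alpha$ of the corresponding length,*
$$\#\alpha\cdot\log q\le-\log\mathsf R(\alpha)-\log Q(f\circ\alpha)+n_j .$$

*Proof.* Choose the values of $f$ at the addresses independently and uniformly.

For fixed data as in (a), the required equalities form a forest on the set of addresses. When $s=s'$, this is because an increasing injection without fixed points has no cycles. They therefore hold with probability $q^{-r}$. Taking $r=\lceil\varepsilon_jn_j\rceil$, we see that (a) fails with probability at most
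$$q_{j+1}^2\binom{n_j}r^2q^{-r}\le q_{j+1}^2\big(e^2q^{-1/2}\big)^r<\frac12 .$$

For fixed $\alpha$, the word $f\circ\alpha$ takes any given value with probability at most $q^{-\#\alpha}$. Consequently,
$$\mathbb E\sum_{Q\in\mathcal Q_j}\sum_\alpha\mathsf R(\alpha)\,Q(f\circ\alpha)\,q^{\#\alpha}\le|\mathcal Q_j| .$$
With probability at least $1/2$, every term of this sum is at most $2|\mathcal Q_j|\le e^{n_j}$. This is (b). ∎

Fix such substitutions for all $j$. The subshifts formed by the bi-infinite concatenations of $j$-blocks decrease with $j$. Let $Y$ be their intersection, which is non-empty.

A *self-matching* of a word $w$ is a sequence of pairs of positions $(u_t,v_t)$, strictly increasing in both coordinates, with $u_t\ne v_t$ and $w_{u_t}=w_{v_t}$. Let $\operatorname{sm}(w)$ be the largest size of a self-matching.

**Lemma 5.5 (Separation of blocks).**

*(a) Let $l\ge j\ge1$. If $w$ is the expansion over $\Sigma_j$ of a word of distinct letters of $\Sigma_l$, then $\operatorname{sm}(w)\le4\varepsilon_j|w|$.*

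*(b) The $j$-blocks of two distinct letters are at edit distance at least $10\gamma L_j$.*

*Proof.* Let $w$ be any word over $\Sigma_{j+1}$, and take a self-matching of $\tau_j(w)$. Each matched pair lies over a pair of positions of $w$. These pairs of positions form a non-decreasing chain, so there are at most $2|w|$ of them. By Lemma 5.4(a), at most $2|w|\varepsilon_jn_j$ matched pairs have unequal addresses.

A matched pair with equal addresses lies over two distinct positions of $w$ that carry the same letter. Regard these pairs of positions as the edges of a bipartite graph. Every matching in this graph is a self-matching of $w$. By König's theorem, the graph has a vertex cover of size at most $\operatorname{sm}(w)$. Each vertex accounts for at most $n_j$ matched pairs. Thus
$$\frac{\operatorname{sm}(\tau_jw)}{|\tau_jw|}\le\frac{\operatorname{sm}(w)}{|w|}+2\varepsilon_j .$$
Iterating, and using $\varepsilon_{j+1}\le\varepsilon_j/2$, proves (a).

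Suppose that $e$ edits turn the $j$-block of $s$ into that of $s'\ne s$. At least $L_j/n_0-e$ of its $1$-blocks remain intact. Each begins with $11$, so it is also one of the $1$-blocks of $s'$. This gives a self-matching of size $L_j/n_0-e$ in the expansion of $ss'$ over $\Sigma_1$. By (a), that size is at most $8\varepsilon_1L_j/n_0=L_j/(2n_0)$. Hence $e\ge L_j/(2n_0)=10\gamma L_j$. ∎

### 5.4 Attaching addresses to a nearby field

In the rest of the section, the constants in $O(\cdot)$ are absolute. We keep the notation $L,T,q,m,f,\mathsf R$ for level $j$.

**Lemma 5.6 (Address field).** *Let $\nu$ be invariant with $\delta_Y(\nu)\le\gamma/12$, and let $z$ be the field whose rows are independent with law $\nu$. For each $j\ge1$, the field $z$ can be joined with a field $\alpha$ of addresses and blanks as follows. Call a site $i$ marked if $\alpha_i\ne*$.*

*(i) Marked sites in a row are at least $L/2$ apart, and each site is marked with probability at least $3/(4L)$.*

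*(ii) If $i$ is marked, the word of $z$ of length $L$ starting at $i$ is within edit distance $2\gamma L$ of the $j$-block of $f(\alpha_i)$.*

*(iii) If $B$ is a finite union of intervals of length $T$, then $\mathbb E[-\log\mathsf R(\alpha_B)]=O(|B|L^{-1}\log L)$.*

*(iv) For any intervals $J,J'$ of length $T$, the probability that $\alpha_i=\alpha_{i'}\ne*$ for some distinct $i\in J$ and $i'\in J'$ is $O(\varepsilon_{j+1})$.*

*Proof.* We first treat one row. Let $n=L_l$ with $l$ large, and choose a non-empty word $y$ of $Y$ nearest to $z_{[0,n)}$. Then $n-e_n\le|y|\le2n$, so $y$ lies in a concatenation of three $l$-blocks. Fix such a parsing, which determines the blocks of all lower levels.

An optimal sequence of edits cuts $z_{[0,n)}$ into consecutive, possibly empty pieces, one for each letter of $y$, and charges each edit to a letter. Each block contained in $y$ thus receives a *segment* of $z$. Call the block *good* if the number of edits charged to it is at most $\gamma$ times its length. For each good $j$-block inside a good $(j+1)$-block, write its address at the first site of its segment. Write $*$ everywhere else.

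Shift the resulting pair of sequences by a uniform element of $[0,n)$, and take a weak subsequential limit as $l\to\infty$. The limit is stationary, with first marginal $\nu$. Use independent copies of it on the rows. Within a row, each assertion concerns finitely many coordinates, so it can be checked before taking the limit.

*Assertions (i) and (ii).* The segment of a good $j$-block has length between $(1-\gamma)L$ and $(1+\gamma)L$. This gives the spacing in (i), and also (ii). Bad blocks at each of the two levels cover at most $e_n/\gamma$ letters of $y$. So there are at least $(n-2T-3e_n/\gamma)/L$ marks, and the bound $\nu(e_n)\le\gamma n/12$ completes (i).

*Assertion (iii).* Each blank contributes at most $2/L$ to $-\log\mathsf R$. Each address contributes at most $\log(2L)+\min(g,\log m)$, where $g\ge1$ is its increment over the previous address. Within one $(j+1)$-block the increments add up to at most $n_j$, and the first mark costs at most $\log m\le n_j$. As there are at most $2n/T$ such blocks, the terms $\min(g,\log m)$ add up to at most $4n/L$ over $[0,n)$.

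Marks have density at most $2/L$. Finally, the first mark in each maximal interval of $B$ costs at most an additional $\log m\le T/L$, and each such interval has length at least $T$. This proves (iii).

*Assertion (iv) in one row.* Write $J'=J+\Delta$, and let $\pi(u)$ be the first site of the segment of a good $(j+1)$-block $u$. These sites are at least $T/2$ apart. A repeated address in $t+J$ and $t+J'$ comes from distinct good $(j+1)$-blocks $u,v$ that carry the same letter and satisfy
$$|\pi(v)-\pi(u)-\Delta|\le3T.$$
Each such pair accounts for at most $3T$ values of $t$. The number of pairs lying in different $l$-blocks is bounded independently of $l$.

From the pairs in a single $l$-block, we can select a fixed positive proportion whose values $\pi(u)$ are more than $6T$ apart. The selected pairs form a self-matching. By Lemma 5.5(a), there are therefore $O(\varepsilon_{j+1}n/T)$ pairs. Averaging over $t$ proves the assertion.

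*Assertion (iv) in different rows.* Let $\theta_s$ be the probability that an interval of length $T$ contains an address with first coordinate $s$. Such an interval meets the segments of at most four good $(j+1)$-blocks, so $\sum_s\theta_s\le4$. A letter that occurs $r$ times in a word gives a self-matching of size $r-1$, so Lemma 5.5(a) implies $\theta_s=O(\varepsilon_{j+1})$. By independence of the rows, the probability in question is at most $\sum_s\theta_s^2=O(\varepsilon_{j+1})$. ∎

### 5.5 Proof of Theorem 1.1

Apply Proposition 5.1 to the subshift $Y$ just constructed, with $\eta=\gamma/12$, to obtain $\phi$ and $\nu$. Regard $\phi$ as a function of the row through the origin of $\mathbb Z^d$. The kernel of $K^\phi$ on a cube is then a product of one-dimensional kernels. By uniqueness and compactness, these converge weakly to $\nu$, uniformly in the boundary condition. Hence the only Gibbs measure $\mu$ is the law of the field $z$ with independent rows of law $\nu$.

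Suppose that $z$ is joined with a summable Gibbs field $x$ and that $\mathbb P(z_0\ne g(x))<\gamma/100$. By approximation, we may assume that $g$ is binary-valued and depends only on a finite set $F_1$. Put $\hat z_i=g(\sigma^ix)$.

Take $j$ large. Adjoin the field $\alpha$ of Lemma 5.6, conditionally independently of $x$ given $z$, and put $Z=f\circ\alpha$. Let $J_L$ be the interval of length $L$ starting at $0$, and set
$$F=(F_1+J_L)\cup(F_0-F_0).$$
For large $j$, Theorem 3.1 applies to $x$ and $F$ with $N=L^2$.

**Claim 1 (The field $Z$ is predictable).** *There is a set $P$ of at most $p_j$ sites preceding $0$ such that*
$$H(Z_0\mid Z_P)\le\frac{\log q}{50L}+O\Big(\frac{\log L}L\Big).$$

*Proof.* Call a marked site $i$ *corrupt* if $\hat z$ and $z$ differ at more than $\gamma L$ sites of $i+J_L$. Each site lies in at most two intervals $i+J_L$ with $i$ marked. By stationarity,
$$\mathbb P(0\text{ is corrupt})\le\frac{2\,\mathbb P(\hat z_0\ne z_0)}{\gamma L}\le\frac1{50L}.$$
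If $0$ is marked and not corrupt, then $\hat z_{J_L}$ is within edit distance $3\gamma L$ of the $j$-block of $Z_0$. By Lemma 5.5(b), it determines $Z_0$. The status of $0$ (unmarked, corrupt, or marked and not corrupt) has entropy $O(L^{-1}\log L)$. Hence
$$H(Z_0\mid x_F)\le\frac{\log q}{50L}+O\Big(\frac{\log L}L\Big).$$
Since $H(\alpha_B)\le\mathbb E[-\log\mathsf R(\alpha_B)]$, Lemma 5.6(iii) also gives $h(Z)\le h(\alpha)=O(L^{-1}\log L)$.

Take $A$ from Theorem 3.1 and put $A'=\operatorname{int}_FA$. By (3.1),
$$H(Z_{A'})\le I(x_A;Z_{A'})+|A'|\,H(Z_0\mid x_F)\le|A'|\Big(\frac2{L^2}+2h(Z)+H(Z_0\mid x_F)\Big).$$
Let $P$ consist of the elements of $A'-A'$ that precede $0$. Then $|P|\le b(L^2)^2=p_j$, and the chain rule gives $H(Z_{A'})\ge|A'|\,H(Z_0\mid Z_P)$. ∎

By Lemma 2.4, there is a union $B$ of at most $r_j$ intervals of length $T$ such that $i+P\subseteq B$ for all but a fraction $1/(L\log|\Gamma|)$ of the sites $i\in B$. Choose $\rho:\Gamma^P\to\mathcal V$ so that the law of $Z_0$ given $Z_P$ is at most $e^{1/L}\rho(Z_P)$. The resulting measure $Q\in\mathcal Q_j$ satisfies
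$$\mathbb E[-\log Q(Z_B)]\le|B|\Big(H(Z_0\mid Z_P)+\frac2L\Big).\tag{5.3}$$

**Claim 2 (The set $B$ contains many addresses).** *For large $j$, we have $\mathbb E[\#\alpha_B]\ge|B|/(2L)$.*

*Proof.* The number of marks in $B$ is always at most $3|B|/L$, and its expectation is at least $3|B|/(4L)$. By Lemma 5.6(iv) and (5.2), their addresses are all distinct except on an event of probability $O(r_j^2\varepsilon_{j+1})=O(1/j)$. ∎

Now apply Lemma 5.4(b) to $Q$ and $\alpha_B$, and take expectations. Use the two claims, inequality (5.3), Lemma 5.6(iii) and the bound $n_j\le|B|/L$. After division by $|B|/L$, we obtain
$$\tfrac12\log q\le\tfrac1{50}\log q+O(\log L).$$
Since $\log q=j\log L$, this is false for large $j$. Theorem 1.1 follows, with $c=\gamma/100$. ∎

## A Appendix

### A.1 The information bound

*Proof of Lemma 2.2.* Let $\Lambda'$ be a cube containing $\Lambda+A$ and $\Lambda+B$, with $|\Lambda'|/|\Lambda|\to1$. Conditioning on more variables increases $D$. By stationarity and (2.1),
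$$|\Lambda|\,D(x_A\mid Z_B)\le\sum_{t\in\Lambda}D(x_{t+A}\mid Z_{\Lambda'})\le|A|\,D(x_{\Lambda'}\mid Z_{\Lambda'})\le|A|\big(D(x_{\Lambda'})+H(Z_{\Lambda'})\big).$$
Divide by $|\Lambda|$ and take the limit. ∎

### A.2 Local minimality

*Proof of Lemma 2.3.* Put $V=\operatorname{int}_F\Lambda$. Every translate of $F_0$ that meets $V$ lies in $\Lambda$. So, for $x\in\Omega$, the set of $u\in\Sigma^V$ with $u\vee x_{V^c}\in\Omega$ depends only on $x_{\Lambda\setminus V}$. Let $\kappa$ be the probability measure on this set with $\lambda^V$-density $e^{-H_\Lambda}/\mathcal Z$. Both $\kappa$ and $\mathcal Z$ are functions of $x_{\Lambda\setminus V}$.

By norm-summability, the sum of $\|\Phi_C\|$ over the sets meeting both $\Lambda$ and its complement is $o(|\Lambda|)$. Hence the law of $x_V$ given $x_{V^c}$ has density at most $e^{o(|\Lambda|)}$ with respect to $\kappa$. By averaging, so does its law given $x_{\Lambda\setminus V}$.

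For $y=x$ and for $y=x'$, the chain rule gives
$$D(y_\Lambda)+\mathbb EH_\Lambda(y)=D(x_{\Lambda\setminus V})-\mathbb E\log\mathcal Z+\Delta(y),$$
where $\Delta(y)$ is the expected relative entropy, with respect to $\kappa$, of the law of $y_V$ given $x_{\Lambda\setminus V}$. We have $\Delta(x)=o(|\Lambda|)$ and $\Delta(x')\ge0$. ∎

### A.3 Almost invariant sets

*Proof of Lemma 2.4.* Put $B_0=E$ and $B_{l+1}=B_l+S$. By commutativity, $B_l$ is a union of at most $(l+1)^r$ translates of $E$. Choose $l_0=l_0(r,\theta)$ with $(1-\theta)^{-l_0}>(l_0+1)^r$. Then $|B_l|\ge(1-\theta)|B_{l+1}|$ for some $l<l_0$. Since $B_l\subseteq\operatorname{int}_SB_{l+1}$, we may take $B=B_{l+1}$ and $b_0(r,\theta)=(l_0+1)^r$. ∎
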